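\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,geometry,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}

\title{Meromorphic Separation on Compact Complex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We characterize the compact complex manifolds whose points are separated by meromorphic functions. We also show that every birational class of dimension at least three contains a smooth complete variety without this property.
\end{abstract}
\maketitle

Let $X$ be a connected complex manifold and let $\M(X)$ be its field of meromorphic functions. For $S\subset X$, write $\M_S$ for the ring of those $f\in\M(X)$ that are holomorphic near $S$. The \emph{meromorphically convex hull} of a compact set $K\subset X$ is
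\begin{equation}\label{e.hull}
\widehat K=\{z\in X: |f(z)|\le \|f\|_K \text{ for all } f\in\M_{K\cup\{z\}}\}.
\end{equation}
Boudreaux and Shafikov~\cite{BS1} call $X$ an \emph{$\M$-manifold} if all such hulls are compact, and the members of $\M(X)$ separate points and provide local coordinates. This is the meromorphic counterpart of the definition of a Stein manifold. They showed that compact $\M$-manifolds are Moishezon, and posed the problem of characterizing the Moishezon manifolds that are $\M$-manifolds. In~\cite{BS2} they proved that this class lies strictly between the projective and the Moishezon manifolds. The obstruction used there is an irreducible curve with torsion homology class, and they asked whether it is the only one.

In this paper we solve the characterization problem by means of an embedding theorem. According to Theorem~\ref{t.embed}, the compact $\M$-manifolds are exactly the compact submanifolds of Hausdorff quotients $U/T$, where $T$ is a complex algebraic torus acting linearly on $\C^N$ and freely on the open set $U$. The first step, taken in Section~\ref{s.sep}, is to show that separation of points makes a compact manifold algebraic.

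The converse of this last statement is false. In Section~\ref{s.ex} we construct, in every birational class of dimension at least three, a smooth complete variety that is not an $\M$-manifold. This answers the question of~\cite{BS2} in the negative. It also shows that meromorphic spreadability does not imply separation, which was left open in~\cite{BS1}. Section~\ref{s.approx} gives an example in which the two hulls introduced in~\cite{BS1} differ, and proves an Oka--Weil theorem for the hull~\eqref{e.hull} on every compact complex manifold. Noncompact $\M$-manifolds are not treated here.

\section{Meromorphic separation}\label{s.sep}

From now on $X$ is a compact connected complex manifold of dimension $n\geq 1$. A \emph{variety} is an integral separated scheme of finite type over $\C$, and $X$ is called \emph{algebraic} if it is the complex manifold of a smooth complete variety. In that case every meromorphic function on $X$ is rational, and it is regular wherever it is holomorphic. Topological terms refer to the classical topology, except in the expressions ``Zariski open'' and ``affine open''.

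\begin{defn}
We consider the following properties of $X$.
\begin{enumerate}
\item[(S)] \emph{Separation}: for any distinct $a,b\in X$ there is an $f\in\M_{\{a,b\}}$ with $f(a)\ne f(b)$.
\item[(C)] \emph{Local coordinates}: for any $a\in X$ some $n$ members of $\M_{\{a\}}$ form a coordinate system near $a$.
\item[(F)] \emph{Spreadability}: for any $a\in X$ there are $f_1,\dots,f_m\in\M_{\{a\}}$ such that $a$ is isolated in its fibre under $(f_1,\dots,f_m)$.
\end{enumerate}
\end{defn}

The hull~\eqref{e.hull} is always closed, so $X$ is an $\M$-manifold precisely when (S) and (C) hold. The requirement in (S) that $f$ be holomorphic at both points is essential for what follows.

We use two results on algebraic spaces. The first is due to Artin~\cite[Thm~7.3]{Ar}: \textit{every Moishezon manifold is the complex manifold of a proper algebraic space over $\C$.} By GAGA, its meromorphic functions are the rational functions of that space. The second can be found in Knutson~\cite[\S II.6]{Kn}: \textit{an algebraic space that admits a separated quasi-finite morphism to a scheme is a scheme.}

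\begin{prop}\label{p.alg}
Each of the properties {\rm (C)} and {\rm (F)} holds if and only if $X$ is algebraic. Both follow from {\rm (S)}.
\end{prop}

\begin{proof}
An algebraic manifold has property (C), and (C) implies (F). Assume (F), fix $a\in X$, and let $F=(f_1,\dots,f_m)$ be the corresponding map. It is finite near $a$ and so has generic rank $n$. Hence $n$ of the $f_j$ are algebraically independent, and $X$ is Moishezon. Regard $X$ as a proper algebraic space. Then $F$ is a separated morphism from a Zariski open neighbourhood of $a$ to $\C^m$, and it is quasi-finite at $a$. Since the quasi-finite locus of a morphism of finite type is Zariski open, $a$ has a Zariski open neighbourhood that is a scheme. As $a$ was arbitrary, $X$ is algebraic.

The implication from (S) to (F) appears in~\cite[\S3]{BS1}, and we include a proof. The germs $f-f(a)$, $f\in\M_{\{a\}}$, generate an ideal of the Noetherian ring of holomorphic germs at $a$. Choose $f_1,\dots,f_m\in\M_{\{a\}}$ so that the $f_j-f_j(a)$ generate this ideal. If $a$ is not isolated in their common zero set, there is a nonconstant holomorphic disc $\gamma$ in this set with $\gamma(0)=a$. For each $f\in\M_{\{a\}}$, the function $f\circ\gamma$ is meromorphic on the disc and constant near $0$, hence constant. So (S) fails for $a$ and any other point of the disc.
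\end{proof}

\section{Characterization of compact $\M$-manifolds}\label{s.char}

W\l odarczyk~\cite{Wl} proved that \textit{a normal variety is a closed subvariety of a toric variety if and only if any two of its points lie in a common affine open set.} He also constructed embeddings into toric varieties that are allowed to be nonseparated, and Hausen~\cite{Hau} obtained versions with smooth ambient spaces. The class of ambient spaces that we need lies between the separated and the nonseparated ones.

Let $T=(\C^*)^r$ act on $\C^N$ with weights $\chi_1,\dots,\chi_N\in\Z^r$, that is,
\[
t\cdot z=(t^{\chi_1}z_1,\dots,t^{\chi_N}z_N).
\]
Denote by $\C^N_{\rm free}$ the set of points with trivial stabilizer. It is the union of the sets $U_I=\{z: z_i\neq0 \text{ for } i\in I\}$, taken over all $I$ for which the $\chi_i$, $i\in I$, generate the group $\Z^r$. For such $I$ there is an equivariant map $\mu:U_I\to T$ given by Laurent monomials, and then $U_I\cong T\times\mu^{-1}(1)$. The slices $\mu^{-1}(1)$ make $\C^N_{\rm free}/T$ a complex manifold, which in general is not Hausdorff.

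\begin{defn}
A \emph{linear torus quotient} is a Hausdorff manifold of the form $U/T$, where $U$ is a $T$-invariant open subset of $\C^N_{\rm free}$.
\end{defn}

The simplest example is projective space. Note that $U$ need not be Zariski open.

\begin{theorem}\label{t.embed}
For a compact connected complex manifold $X$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is an $\M$-manifold.
\item[(ii)] $X$ has property {\rm (S)}.
\item[(iii)] $X$ admits a holomorphic embedding into a linear torus quotient.
\end{enumerate}
\end{theorem}

The link between (ii) and (iii) is that, in a torus quotient, two points separated by open sets are also separated by a rational function. This is the content of the next lemma, which is proved after the theorem. A polynomial $P$ on $\C^N$ is said to have weight $\chi$ if $P(t\cdot z)=t^\chi P(z)$.

\begin{lemma}\label{l.orbit}
Suppose that $x,y\in\C^N$ have disjoint $T$-invariant neighbourhoods. Then there are polynomials $P$ and $R$ of the same weight such that $R(x)R(y)\neq0$ and $P(x)/R(x)\ne P(y)/R(y)$.
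\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.embed}]
Conditions (i) and (ii) are equivalent by Proposition~\ref{p.alg}.

Let $X$ be a submanifold of a linear torus quotient $U/T$, and let $a\neq b$ be points of $X$, represented by $x,y\in U$. Since $U/T$ is Hausdorff, Lemma~\ref{l.orbit} applies to $x$ and $y$. The quotient $P/R$ is a meromorphic function on $U/T$ whose denominator does not vanish at $a$ or $b$. As $X$ is connected, it restricts to a member of $\M_{\{a,b\}}$, which separates $a$ from $b$. Thus (iii) implies (ii).

Now assume (i). By Proposition~\ref{p.alg}, $X$ is algebraic. Cover $X$ by finitely many coordinate neighbourhoods $G$ provided by (C). The complement in $X\times X$ of the union of the sets $G\times G$ is compact and misses the diagonal, and separation by a given function is an open condition on pairs of points. Hence there are nonzero $f_1,\dots,f_m\in\M(X)$ with two properties: near any point some $n$ of them are holomorphic coordinates, and any two distinct points are separated by one of them that is holomorphic at both. Write $f_j=\sigma_j/\tau_j$, where $\sigma_j$ and $\tau_j$ are sections of a line bundle $L_j$ and the divisor of $\tau_j$ is the polar divisor of $f_j$.

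To obtain a free action we add further sections, by a device familiar from the theory of divisorial varieties~\cite{Bo,Hau}. Cover $X$ by affine open sets $V_1,\dots,V_l$. The complement of $V_\nu$ has pure codimension one, so it is the zero set of a section $e_\nu$ of a line bundle $L_{m+\nu}$. Put $r=m+l$. For $1\le k\le r$, the bundle $L_k|_{V_\nu}$ is generated by finitely many algebraic sections. For a large integer $d$, which can be chosen independently of $k$ and $\nu$, their products with $e_\nu^d$ extend to global sections of $L_k\otimes L_{m+\nu}^{d}$, see~\cite[Lemma~II.5.14]{Har}. Let $s_1,\dots,s_N$ be the list formed by all these extensions and all the $\sigma_j$, $\tau_j$, $e_\nu$. Each $s_i$ is by construction a section of a specified product of powers of $L_1,\dots,L_r$. Let $\chi_i\in\Z^r$ be the vector of exponents, and let $T$ act on $\C^N$ with these weights.

Local frames of $L_1,\dots,L_r$ turn $s=(s_1,\dots,s_N)$ into a local holomorphic map to $\C^N$, and a change of frames alters $s(x)$ by an element of $T$. Let $\epsilon_1,\dots,\epsilon_r$ be the standard basis of $\Z^r$. If $x\in V_\nu$, the weights of the sections that do not vanish at $x$ include $\epsilon_{m+\nu}$ and $\epsilon_k+d\epsilon_{m+\nu}$ for every $k$. These generate $\Z^r$. Therefore $s$ defines a holomorphic map
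\[
\Phi:X\to Z:=\C^N_{\rm free}/T.
\]
The two coordinates of $\C^N$ corresponding to $\sigma_j$ and $\tau_j$ have the same weight. Their ratio $F_j$ is a holomorphic function on the open set $Z_j\subset Z$ where the second coordinate is nonzero. The set $\Phi^{-1}(Z_j)$ consists exactly of the points at which $f_j$ is holomorphic, and on it $F_j\circ\Phi=f_j$. By the choice of the $f_j$, the map $\Phi$ is an immersion, and the images of any two distinct points of $X$ have disjoint neighbourhoods in $Z$.

It remains to find a Hausdorff neighbourhood of $\Phi(X)$. Let $\Delta$ be the diagonal of $Z\times Z$. The set $E=\overline\Delta\setminus\Delta$ consists of the pairs of distinct points that have no disjoint neighbourhoods. Every point of $Z$ has a Hausdorff open neighbourhood, so $\Delta$ is open in $\overline\Delta$, and $E$ is closed. We have seen that $E$ misses $\Phi(X)\times\Phi(X)$. By the tube lemma for a product of compact sets, which requires no separation axiom, there is an open set $O\supset\Phi(X)$ with $(O\times O)\cap E=\varnothing$. Then $O$ is a linear torus quotient, and the injective immersion $\Phi:X\to O$ is an embedding because $X$ is compact.
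\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.orbit}]
Let $I=\{i:x_i\ne0\}$ and $J=\{j:y_j\neq0\}$. Consider the relations
\begin{equation}\label{e.rel}
\sum_{i\in I}\alpha_i\chi_i=\sum_{j\in J}\beta_j\chi_j
\end{equation}
with nonnegative integer coefficients, the trivial one included. A sum of two such relations is another, so there is one, $(\alpha,\beta)$, whose supports $I_0\subset I$ and $J_0\subset J$ contain those of all the others. Clearly $I\cap J\subset I_0\cap J_0$.

The vectors $\chi_i$, $i\in I$, and $-\chi_j$, $j\in J$, generate a rational polyhedral cone $C$. A generator lies in the face $C\cap(-C)$ exactly when it has a positive coefficient in some relation~\eqref{e.rel}. An integral linear form that is nonnegative on $C$ and cuts out this face gives a vector $\ell\in\Z^r$ with
\begin{equation}\label{e.sign}
\langle\ell,\chi_i\rangle=0\ \ (i\in I_0\cup J_0),\qquad
\langle\ell,\chi_i\rangle>0\ \ (i\in I\setminus I_0),\qquad
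\langle\ell,\chi_j\rangle<0\ \ (j\in J\setminus J_0).
\end{equation}

Suppose that the required $P$ and $R$ do not exist. The monomials $z^\alpha$ and $z^\beta$ have the same weight, and $x^\alpha\ne0$, $y^\beta\neq0$. So the evaluations at $x$ and $y$ are nonzero linear forms on the space of polynomials of this weight. They are proportional, since otherwise we could take $R$ vanishing at neither point and $P$ vanishing at exactly one. Hence $y^\alpha\ne0$ and $x^\beta\ne0$, which means that $I_0\subset J$ and $J_0\subset I$. We conclude that
\[
I_0=J_0=I\cap J=:H.
\]

For a set of indices $A$, let $z_A$ be the vector obtained from $z$ by replacing the coordinates outside $A$ with zero. Suppose that $\kappa\in\Z^H$ and $\sum\kappa_i\chi_i=0$. For large $d$, the Laurent monomial $z^\kappa=z^{d\alpha+\kappa}/z^{d\alpha}$ is a quotient of polynomials of equal weight whose denominator is nonzero at $x$ and $y$. Therefore $x^\kappa=y^\kappa$. These characters $z^\kappa$ cut out the image of $T$ in $(\C^*)^H$, so after moving $y$ in its orbit we may assume that $x_H=y_H$.

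For $t\in\C^*$ put $\lambda(t)=(t^{\ell_1},\dots,t^{\ell_r})\in T$ and
\[
z(t)=x_H+\lambda(t)\cdot x_{I\setminus H}+\lambda(t)^{-1}\cdot y_{J\setminus H}.
\]
By~\eqref{e.sign}, as $t\to0$,
\[
\lambda(t)^{-1}\cdot z(t)=x+\lambda(t)^{-2}\cdot y_{J\setminus H}\longrightarrow x,\qquad
\lambda(t)\cdot z(t)=y+\lambda(t)^{2}\cdot x_{I\setminus H}\longrightarrow y.
\]
So any two invariant neighbourhoods of $x$ and $y$ both contain $z(t)$ for small $t$, contrary to the hypothesis.
\end{proof}

\noindent\textbf{Remark.} Linear torus quotients cannot be replaced with toric varieties in Theorem~\ref{t.embed}. Hironaka's complete nonprojective threefold~\cite[App.~B, Ex.~3.4.1]{Har} is an $\M$-manifold by~\cite{BS2}, and it contains two irreducible curves whose homology classes add up to zero. No affine open set meets both curves, since its complement would be a divisor of positive degree on each of them. By W\l odarczyk's theorem, this threefold embeds into no toric variety.

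\section{Algebraic manifolds without the separation property}\label{s.ex}

Boudreaux and Shafikov~\cite{BS2} proved that \textit{a compact complex manifold containing an irreducible curve whose class in $H_2(X,\Z)$ is torsion is not an $\M$-manifold.} An algebraic manifold contains no such curve. Indeed, given an irreducible curve, take an affine open set that meets it. The complement is a divisor that meets the curve without containing it, and so has positive degree on it. Nevertheless, we have the following.

\begin{theorem}\label{t.ex}
Let $n\ge3$.
\begin{enumerate}
\item[(i)] There exist a smooth complete rational variety $X$ of dimension $n$ and two points $a,b\in X$ such that every meromorphic function on $X$ that is holomorphic at both $a$ and $b$ is constant.
\item[(ii)] For every smooth complete variety $Y$ of dimension $n$, there is a birational morphism $X\to Y$ from a smooth complete variety $X$ that is not an $\M$-manifold.
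\end{enumerate}
\end{theorem}

The bound on $n$ is sharp, as Moishezon manifolds of dimension at most two are projective. The theorem, together with Proposition~\ref{p.alg} and the observation above, answers the questions of~\cite{BS2} and~\cite[\S3]{BS1}.

\begin{cor}
Every birational class of dimension at least three contains a Moishezon manifold that is not an $\M$-manifold, although it has properties {\rm (C)} and {\rm (F)} and contains no irreducible curve with torsion homology class.
\end{cor}

Both parts of the theorem come from one construction, a quotient of an open subset of a quadric cone by a two-dimensional torus. Quotients of this general kind are a known source of nonprojective varieties, see~\cite{BBS,BH}.

Let $Q\subset\C^{n+3}$ be the cone
\[
qr=p_1s_1+p_2s_2,
\]
where the coordinates are $p_1,p_2,q,r,s_1,s_2$ and $e=(e_1,\dots,e_{n-3})$. Fix an integer $k\geq2$ and a vector $\gamma\in\Z^2$, and let $T=(\C^*)^2$ act with the following weights:
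\[
\begin{array}{c|c|c|c|c|c|c}
p_1&p_2&q&r&s_1&s_2&e_j\\ \hline
(k,1)&(2,k-1)&(1,0)&(0,-1)&(1-k,-2)&(-1,-k)&\gamma
\end{array}
\]
The three terms of the equation have weight $(1,-1)$, so $Q$ is invariant. Set
\[
Q_a=Q\cap\{p_1q\ne0\},\qquad Q_b=Q\cap\{rs_2\neq0\}.
\]
The weights of $p_1,q$ form a basis of $\Z^2$, as do those of $r,s_2$. Hence $Q_a\cong T\times V_a$ and $Q_b\cong T\times V_b$, where
\[
V_a=Q\cap\{p_1=q=1\},\qquad V_b=Q\cap\{r=s_2=1\}.
\]
The equation of $Q$ can be solved for $r$ on $V_a$ and for $q$ on $V_b$, so both slices are isomorphic to $\C^n$. Thus
\[
W=(Q_a\cup Q_b)/T
\]
is a smooth irreducible scheme glued from two copies of $\C^n$. Let $\tilde a\in Q_a$ be the point with $p_1=q=1$ and all other coordinates zero, and let $\tilde b\in Q_b$ be the point with $r=s_2=1$ and all other coordinates zero. Their images $a$ and $b$ in $W$ are distinct.

\begin{lemma}\label{l.sep}
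The scheme $W$ is separated.
\end{lemma}

\begin{proof}
Let $x,y,z,\rho$ be the restrictions of $p_2,s_1,s_2,r$ to $V_a$. Then $(x,y,z,e)$ are coordinates on $V_a$, and $\rho=y+xz$. Let $u,\sigma$ be the restrictions of $s_1,q$ to $V_b$. The overlap of the two charts of $W$ is the affine open set $\{z\rho\neq0\}\subset V_a$. We must show that its coordinate ring is generated by those of the two charts, that is, that the algebra $A$ which they generate contains $1/z$ and $1/\rho$.

A point of the overlap is carried from $V_a$ to $V_b$ by the element $(z\rho^{-k},\rho)\in T$. Hence $\sigma=z\rho^{-k}$ and $u=\sigma^{1-k}\rho^{-2}y$, or
\[
z=\sigma\rho^k,\qquad y=u\sigma^{k-1}\rho^2.
\]
Substituting into $\rho=y+xz$ and dividing by $\rho$ gives
\[
1=\rho\,\sigma\,\bigl(u\sigma^{k-2}+x\rho^{k-2}\bigr).
\]
Since $k\ge2$, both $\rho$ and $\sigma$ are units of $A$, and so is $z=\sigma\rho^k$.
\end{proof}

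\begin{lemma}\label{l.vertex}
Let $G$ be a $T$-invariant meromorphic function on a $T$-invariant open neighbourhood of $0$ in $Q$. If $G$ is holomorphic at $\tilde a$ and $\tilde b$, then it is holomorphic at $0$, and $G(\tilde a)=G(0)=G(\tilde b)$.
\end{lemma}

\begin{proof}
Put $\lambda(t)=(t,t)\in T$. The curves
\[
c_a(t)=\lambda(t)\cdot\tilde a,\qquad c_b(t)=\lambda(1/t)\cdot\tilde b
\]
have $t$ and $t^{k+1}$ as their only nonzero coordinates. They therefore extend holomorphically to $t=0$ with value $0$. In particular, $\tilde a$ and $\tilde b$ do lie in every invariant neighbourhood of $0$. By invariance, $G$ is holomorphic at $c_a(t)$ and $c_b(t)$ for $t\neq0$, with values $G(\tilde a)$ and $G(\tilde b)$. So it is enough to show that $G$ is holomorphic at $0$, and we may assume that its germ there is nonzero.

By a theorem of Grothendieck~\cite[Exp.~XI, Cor.~3.14]{Gr}, \textit{a Noetherian local complete intersection is factorial if its localizations at all primes of height at most three are factorial.} The singular locus of the hypersurface $Q$ has codimension five in $Q$, so the ring $\OO_{Q,0}$ of holomorphic germs is factorial. Write $G=P/R$ with $P,R\in\OO_{Q,0}$ coprime. Near $0$, the common zero set of $P$ and $R$ has codimension at least two. It follows that $R\neq0$ at every point near $0$ where $G$ is holomorphic, for otherwise $P=GR$ would vanish on a piece of the hypersurface $\{R=0\}$. Thus $R\circ c_a$ and $R\circ c_b$ are not identically zero. Let $i\geq0$ and $j\ge0$ be their orders of vanishing at $t=0$.

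The element $\lambda(2)$ induces an automorphism of $\OO_{Q,0}$ that fixes $G$. By unique factorization, $R\circ\lambda(2)=hR$ for some unit $h$. Hence
\[
R(c_a(2t))=h(c_a(t))\,R(c_a(t)),\qquad R(c_b(t/2))=h(c_b(t))\,R(c_b(t)).
\]
Comparing leading terms, we find $2^i=h(0)=2^{-j}$. Therefore $i=j=0$, and $R(0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.ex}]
We use the theorems of Nagata~\cite{Na} and Hironaka~\cite{Hir} in the following form: \textit{a morphism from a smooth variety to a variety factors as an open immersion into a smooth variety, followed by a proper morphism.}

(i) Take $k=2$ and $\gamma=(2,1)$. By Lemma~\ref{l.sep}, $W$ is a Zariski open subset of a smooth complete variety $X$, which is rational. A function $f\in\M_{\{a,b\}}$ pulls back to a $T$-invariant rational function $G$ on $Q$ that is holomorphic at $\tilde a$ and $\tilde b$. By Lemma~\ref{l.vertex}, $G$ is holomorphic at $0$. For the chosen weights, $(t,t^{-1})\in T$ acts on $\C^{n+3}$ as multiplication by $t$. Hence $G$ is constant, and so is $f$.

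(ii) Take $k=4$ and $\gamma=(0,0)$. The monomials
\[
\xi_1=p_1p_2s_1^2,\qquad \xi_2=q^5p_2^2s_1^3,\qquad \xi_3=p_2^2s_1s_2
\]
have weight zero. So the map $\tilde\xi=(\xi_1,\xi_2,\xi_3,e):Q\to\C^n$ induces a morphism $\xi:W\to\C^n$, and $\xi(a)=\xi(b)=0$. In the coordinates of $V_a$,
\[
\xi(x,y,z,e)=(xy^2,\;x^2y^3,\;x^2yz,\;e).
\]
The matrix of exponents has determinant $-1$, so $\xi$ maps $W^\circ=\{xyz\neq0\}\subset V_a$ isomorphically onto $(\C^*)^3\times\C^{n-3}$.

Choose a point $y_0\in Y$, an affine open neighbourhood $Y_0$ of $y_0$, and an \'etale morphism $\eta:Y_0\to\C^n$ with $\eta(y_0)=0$. The fibre product
\[
W'=Y_0\times_{\C^n}W
\]
is separated, and it is \'etale over $W$, hence smooth. The preimage of $W^\circ$ is dense in $W'$ and projects isomorphically onto a nonempty Zariski open subset of $Y_0$. So $W'$ is a smooth variety and $W'\to Y$ is birational. Extend this morphism to a proper morphism $X\to Y$, where $X$ is a smooth variety containing $W'$ as a Zariski open subset. Then $X$ is complete. We claim that (S) fails for the distinct points $a'=(y_0,a)$ and $b'=(y_0,b)$.

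Let $f\in\M_{\{a',b'\}}$, and regard $f$ as a rational function on $Y$. The map $\eta$ takes a small neighbourhood of $y_0$ biholomorphically onto a ball $B$ about $0$, and $g=f\circ\eta^{-1}$ is meromorphic on $B$. The part of $W'$ over this neighbourhood is identified with $\xi^{-1}(B)$, in such a way that $a',b',f$ become $a,b,g\circ\xi$. Since $\tilde\xi$ is a submersion on a dense open subset of $Q$, the composition $G=g\circ\tilde\xi$ is a well-defined meromorphic function on $\tilde\xi^{-1}(B)$. It is $T$-invariant, and it is holomorphic at $\tilde a$ and $\tilde b$ with values $f(a')$ and $f(b')$. Lemma~\ref{l.vertex} gives $f(a')=f(b')$.
\end{proof}

\section{Hulls and meromorphic approximation}\label{s.approx}

Along with $\widehat K$, Boudreaux and Shafikov~\cite[\S2]{BS1} introduced the \emph{inner hull}
\[
\widetilde K=\{z\in X:\text{every } f\in\M_K \text{ is holomorphic at } z \text{ and satisfies } |f(z)|\le\|f\|_K\}.
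\]
It is contained in $\widehat K$. They noted that the two hulls agree in all known examples, and proved that on a meromorphically convex manifold $\widehat K$ is its own hull whenever they agree. Both properties can fail, even when $K$ is a point.

\begin{example}
Let $X,a,b$ be as in Theorem~\ref{t.ex}(i), and let $K=\{a\}$. Since $\M_{\{a,b\}}=\C$, we have $b\in\widehat K$. For the same reason, the hull of $\widehat K$ is all of $X$. But $\widehat K\ne X$, because $a$ is an isolated point of $\widehat K$ by property (C).

On the other hand, $\widetilde K=\{a\}$. To see this, let $V$ be an affine open neighbourhood of $a$, and let $f_1,\dots,f_m$ be generators of its coordinate ring that vanish at $a$. If $z\in\widetilde K$, then the $f_j$ are regular at $z$ and vanish there. They define a morphism from a Zariski open neighbourhood of $z$ to $V\subset X$ that sends $z$ to $a$. This morphism is the identity on a dense set, and so $z=a$.
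\end{example}

In spite of this, the hull~\eqref{e.hull} is well suited to approximation. Hirschowitz~\cite[Thm~2]{Hi} proved the meromorphic Oka--Weil theorem on Stein manifolds. In~\cite[\S4]{BS1} there are versions for holomorphically convex manifolds, by way of the Remmert reduction, and for $\M$-manifolds that satisfy strengthened forms of (S) and (C). On a compact manifold no separation hypothesis is needed. The proof is the classical argument with analytic polyhedra, carried out on the graph of the defining functions.

\begin{theorem}\label{t.approx}
Let $X$ be a compact connected complex manifold, and let $K\subset X$ be a nonempty compact set with $\widehat K=K$. Then every function $\varphi$ holomorphic near $K$ is a uniform limit on $K$ of members of $\M_K$.
\end{theorem}

\begin{proof}
Let $\varphi$ be holomorphic on an open set $\Omega\supset K$. If $\Omega=X$, then $\varphi$ is constant, so we assume that $\Omega\neq X$. As $X\setminus\Omega$ is compact and misses $\widehat K$, there are $f_1,\dots,f_m\in\M_K$ with $\|f_j\|_K<1$ such that, at each point of $X\setminus\Omega$, at least one $f_j$ is holomorphic and has modulus greater than one. Desingularizing the graph of $(f_1,\dots,f_m)$, we obtain a modification $\pi:X'\to X$, biholomorphic over a neighbourhood of $K$, for which
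\[
F=(f_1\circ\pi,\dots,f_m\circ\pi):X'\to(\mathbb{CP}^1)^m
\]
is holomorphic. If $D\subset\C^m$ is the open unit polydisc, then
\[
\pi^{-1}(K)\subset F^{-1}(D)\subset\pi^{-1}(\Omega).
\]
Thus $\varphi\circ\pi$ is a section over $D$ of the sheaf $\mathcal F=F_*\OO_{X'}$, which is coherent by Grauert's direct image theorem.

The divisor $H=(\mathbb{CP}^1)^m\setminus\C^m$ is ample and does not contain $F(X')$. By Serre's theorem, for large $d$ the sheaf $\mathcal F\otimes\OO(dH)$ is generated by finitely many global sections $h_1,\dots,h_l$. By the projection formula, these are meromorphic functions on $X'$ with poles only on $F^{-1}(H)$. They therefore descend to members of $\M_K$. The $h_i$ generate $\mathcal F$ over $D$, so Cartan's Theorem~B gives $c_1,\dots,c_l\in\OO(D)$ with
\[
\varphi\circ\pi=\sum_{i=1}^l (c_i\circ F)\,h_i\quad\text{on }F^{-1}(D).
\]
Replacing each $c_i$ with its Taylor polynomials yields members of $\M_K$. They converge to $\varphi$ uniformly on $K$, because $F(\pi^{-1}(K))$ is a compact subset of $D$.
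\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} M. Artin, \emph{Algebraization of formal moduli. II. Existence of modifications}, Ann. of Math. (2) \textbf{91} (1970), 88--135.

\bibitem{BH} F. Berchtold and J. Hausen, \emph{Cox rings and combinatorics}, Trans. Amer. Math. Soc. \textbf{359} (2007), 1205--1252.

\bibitem{BBS} A. Bia\l ynicki-Birula and A. J. Sommese, \emph{Quotients by $\C^*\times\C^*$ actions}, Trans. Amer. Math. Soc. \textbf{289} (1985), 519--543.

\bibitem{Bo} M. Borelli, \emph{Divisorial varieties}, Pacific J. Math. \textbf{13} (1963), 375--388.

\bibitem{BS1} B. J. Boudreaux and R. Shafikov, \emph{Meromorphic convexity on complex manifolds}, arXiv:2510.27100.

\bibitem{BS2} B. J. Boudreaux and R. Shafikov, \emph{Nonprojective $\M$-manifolds}, arXiv:2609.36378.

\bibitem{Gr} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, Amsterdam, 1968.

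\bibitem{Har} R. Hartshorne, \emph{Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, New York, 1977.

\bibitem{Hau} J. Hausen, \emph{Equivariant embeddings into smooth toric varieties}, Canad. J. Math. \textbf{54} (2002), 554--570.

\bibitem{Hir} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero. I, II}, Ann. of Math. (2) \textbf{79} (1964), 109--203, 205--326.

\bibitem{Hi} A. Hirschowitz, \emph{Sur l'approximation des hypersurfaces}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{25} (1971), 47--58.

\bibitem{Kn} D. Knutson, \emph{Algebraic Spaces}, Lecture Notes in Mathematics 203, Springer, Berlin, 1971.

\bibitem{Na} M. Nagata, \emph{A generalization of the imbedding problem of an abstract variety in a complete variety}, J. Math. Kyoto Univ. \textbf{3} (1963), 89--102.

\bibitem{Wl} J. W\l odarczyk, \emph{Embeddings in toric varieties and prevarieties}, J. Algebraic Geom. \textbf{2} (1993), 705--726.

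\end{thebibliography}
\end{document}
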